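\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sum rules for the Mn $K$ pre-edge of La$_{1-x}$A$_x$MnO$_3$:
spin correlations and electron coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive sum rules for the Mn $K$ pre-edge peaks A$_1$ and A$_2$ of the
manganites, whose changes at the ferromagnetic transition have been attributed
to covalency and to local distortions. We use the two-orbital double exchange
model at fixed hybridization. For large Hund splitting $\Delta$, with arbitrary
on-site Coulomb terms, Jahn-Teller fields and core-hole potential, the areas of
both peaks and the centroid of A$_2$ are obtained in closed form. Only A$_1$
contains an interference term between the two Mn neighbors on opposite sides of
the absorber. Without this term the total area cannot grow on entering the
saturated ferromagnet, so a gain excludes a static mixture of ionic Mn$^{+3}$
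and Mn$^{+4}$. We prove that the term is positive in the cubic $e_g$ band for
$0<x\le1/3$. A single spin correlation function $\Phi$ shifts the centroid of
A$_2$ by $t^2\Phi/\Delta$ and lowers its variance by $t^2\Phi$, where $t$ is the
hopping; $\Phi$ vanishes only in the ferromagnet. For independent electrons a
corresponding moment identity holds at every $t/\Delta$. These results give the
observed signs of the changes in amplitude, position and width with no change
in covalency. A line-shape estimate gives a decrease in the A$_2$-A$_1$
splitting of 0.2--0.7 eV, compared with the measured 0.4 eV.
\end{abstract}

\maketitle

\section{Introduction}

Hole-doped LaMnO$_3$ changes from a distorted paramagnetic (PM) insulator to a
ferromagnetic (FM) metal at a temperature T$_c$, near which it shows colossal
magnetoresistance (CMR). The standard description couples the Mn $e_g$ electrons
to the $t_{2g}$ spins by double exchange, and to the lattice by the Jahn-Teller
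(J-T) interaction \cite{Anderson55,Dagotto01}. Mn $K$-edge XANES has often been
used to ask what happens to these electrons at T$_c$.

Bridges {\it et al.} \cite{Bridges01,Bridges00} found that the main edge does
not move at T$_c$, whereas the pre-edge peaks A$_1$ and A$_2$ change clearly.
When a CMR sample is cooled through T$_c$, (1) A$_1$ grows, (2) A$_2$ falls by
50--70\% of that amount, (3) A$_2$ broadens, and (4) the splitting shrinks by
about 0.4 eV. A charge ordered (CO) sample shows smaller amplitude changes of
the opposite sign, and LaMnO$_3$ shows almost none. Following Elfimov
{\it et al.} \cite{Elfimov99}, they assigned the peaks to majority and minority
$e_g$ states of the neighboring Mn atoms, reached through the 4p state of the
absorber. They suggested that the smaller splitting reflects increased
covalency. They left the amplitudes unexplained, noting that a comparison of
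distorted and undistorted compounds gives the wrong sign.

The nonlocal assignment has since been supported by resonant emission
measurements on cobalt oxides \cite{Vanko08}. The manganite spectra have been
analyzed further \cite{Ignatov01}, and their temperature dependence has been
interpreted in terms of polarons \cite{Huang19}. Closest to the present work,
Qian {\it et al.} \cite{Qian02} used spin-resolved pre-edge spectra to
distinguish FM from antiferromagnetic (AF) local order; the idea that the
pre-edge responds to the alignment of neighboring spins is theirs. Optical
weights in the manganites also follow the spin correlations \cite{Kovaleva04},
and double exchange is known to enhance the opening of Mott gaps on AF ordering
\cite{Hafez21}. For the main edge, the inference that a sharp edge excludes two
kinds of Mn site has been challenged by Chaboy \cite{Chaboy09}. However, we know
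of no work that determines which correlation functions the nonlocal pre-edge
measures. The usual x-ray sum rules \cite{Thole92} concern one atom and contain
no intersite terms.

In this paper we derive such relations for the areas, the position and the
width of the peaks. They separate the effects of spin order, electron coherence
and J-T fields, and they provide a test for ionic Mn$^{+3}$/Mn$^{+4}$ mixtures
that does not rely on the shape of the main edge. No new measurements or
simulations are reported.

Sec.~\ref{model} defines the model and Sec.~\ref{results} contains the results
and their derivations. The comparison with experiment, which requires further
approximations, is kept separate in Sec.~\ref{discussion}.

\section{Model details}
\label{model}

The Mn atoms form a periodic cubic lattice of even side at least 6, with $1-x$
electrons per site in the $e_g$ orbitals. For $\alpha=x,y,z$ let
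$|\alpha\rangle$ be the orbital $3\alpha^2-r^2$. These three vectors span the
$e_g$ doublet and satisfy
\begin{equation}
\langle\alpha|\beta\rangle=-\tfrac12\quad(\alpha\ne\beta),\qquad
\sum_\alpha|\alpha\rangle=0,\qquad
\sum_\alpha|\alpha\rangle\langle\alpha|=\tfrac32 .
\label{frame}
\end{equation}
The $t_{2g}$ spin on site $i$ is a classical unit vector ${\bf m}_i$. We write
$\hat m_i={\bf m}_i\cdot\boldsymbol\sigma$. Its eigenspinors $|i\pm\rangle$ and
projectors $\Pi_i^\pm=(1\pm\hat m_i)/2$ define the majority ($+$) and minority
($-$) electrons. The Hamiltonian is \cite{Dagotto01}
\begin{equation}
H=K+H_{\rm loc}+\Delta N_-,\qquad
K=-t\sum_{i\alpha\sigma}
\big(d^\dagger_{i\alpha\sigma}d_{i+\hat\alpha,\alpha\sigma}+{\rm h.c.}\big),
\end{equation}
where $N_-$ counts the minority electrons. $H_{\rm loc}$ contains site energies
$\epsilon_i$ with fixed mean $\bar\epsilon$, traceless J-T fields with
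eigenvalues $\pm Q_i$, and the on-site Coulomb interaction in Kanamori form
($U$, $U'$ and $J$, with $U=U'+2J$). It conserves the number of minority
electrons on each site. The spins and distortions are frozen during the
absorption, and their joint distribution is arbitrary. A core hole on site 0
changes $H$ to $H_f=H+Vn_0$.

For polarization along $\alpha$, let L and R be the two neighbors of site 0 on
that axis. The 4p$_\alpha$ orbital of the absorber couples to the odd
combination \cite{Elfimov99,Bridges01}
\begin{equation}
|\chi_\sigma\rangle=\tfrac1{\sqrt2}\big(|L\alpha\rangle-|R\alpha\rangle\big)
\otimes|\sigma\rangle .
\end{equation}
The intermediate 4p level lies an energy $E_p$ above the pre-edge and has an
exchange splitting $J_p$. It contributes a factor
$(E_p-J_p\hat m_0/2)^{-1}$, which is proportional to
\begin{equation}
B=1+\eta\,\hat m_0,\qquad \eta=J_p/2E_p\ge0 .
\end{equation}
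Thus a 1s electron of spin $\sigma$ is placed in the orbital $B\chi_\sigma$.
If $D^\dagger_\sigma$ creates this orbital, the spectrum is
\begin{equation}
I(E)=\Big\langle\sum_\sigma D_\sigma\,
\delta(E+E_\Psi-H_f)\,D^\dagger_\sigma\Big\rangle .
\end{equation}
The brackets average over the initial eigenstates $\Psi$, the frozen variables,
the position of the absorber and the three axes. The last average is the powder
average for a dipole transition. The 4p-3d hybridization, which only sets the
scale of $I$, and the hopping $t$ are held constant; this is what we mean by
fixed covalency.

We need the spin correlations
\begin{equation}
C_1=\langle{\bf m}_0\cdot{\bf m}_L\rangle,\qquad
C_2=\langle{\bf m}_L\cdot{\bf m}_R\rangle,\qquad
C_h=\langle{\bf m}_0\cdot{\bf m}_L\,(1-n_{L\alpha})\rangle ,
\end{equation}
symmetrized between L and R, where $n_{L\alpha}$ is the majority occupation of
orbital $\alpha$ on L. By the last identity in Eq.~(\ref{frame}),
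\begin{equation}
\langle n_{L\alpha}\rangle=(1-x)/2
\label{occ}
\end{equation}
for every pattern of charge or orbital order.

\section{Pre-edge results}
\label{results}

\subsection{Peak areas}
\label{areas}

In the double exchange limit, $\Delta\to\infty$, both $H$ and $H_f$ conserve
$N_-$ and the initial state has $N_-=0$. The final states with $N_-=0$ form
A$_1$ and those with $N_-=1$ form A$_2$. Their areas are exactly
\begin{align}
W_1&=(1+\eta^2)\frac{1+x}{2}+2\eta\,C_h+\Gamma, \label{W1}\\
W_2&=1+\eta^2-2\eta\,C_1, \label{W2}
\end{align}
where
\begin{equation}
\Gamma={\rm Re}\,\big\langle\,\langle R{+}|B^2|L{+}\rangle\,
d^\dagger_{R\alpha+}d_{L\alpha+}\big\rangle .
\end{equation}
These relations hold for any $H_{\rm loc}$ and $V$, and they include all
shake-up satellites.

To derive them, expand the transition operator in the local spin frames,
\[
D^\dagger_\sigma=\tfrac1{\sqrt2}\sum_{i=L,R}\ \sum_{\tau=\pm}
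\zeta_i\,\langle i\tau|B|\sigma\rangle\,d^\dagger_{i\alpha\tau},
\qquad \zeta_L=1,\quad\zeta_R=-1 .
\]
The $\tau=+$ part reaches only A$_1$, and the $\tau=-$ part only A$_2$. Closure
over the final states and over $\sigma$ gives the area of each part as
\[
\tfrac12\sum_{i,j=L,R}\zeta_i\zeta_j
\big\langle\,\langle j\tau|B^2|i\tau\rangle\,
d_{i\alpha\tau}d^\dagger_{j\alpha\tau}\big\rangle ,
\qquad
\langle i\pm|B^2|i\pm\rangle=1+\eta^2\pm2\eta\,{\bf m}_0\cdot{\bf m}_i .
\]
For $\tau=-$ the fermion factor is $\delta_{ij}$, which gives Eq.~(\ref{W2}).
For $\tau=+$ it is $\delta_{ij}-d^\dagger_{j\alpha+}d_{i\alpha+}$. The terms
with $i=j$, together with Eq.~(\ref{occ}), give the first two terms of
Eq.~(\ref{W1}), and the terms with $i\ne j$ give $\Gamma$.

The term $\Gamma$ describes interference between the paths to L and to R. It
vanishes in any statistical mixture of states with definite site charges. The
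J-T fields do not appear in either area; they can act only by changing the spin
correlations, $C_h$ or $\Gamma$.

Adding the two areas gives
\[
W_1+W_2=(1+\eta^2)\frac{3+x}{2}
-2\eta\,\langle{\bf m}_0\cdot{\bf m}_L\,n_{L\alpha}\rangle+\Gamma .
\]
The average in the second term is at most $(1-x)/2$, and it has this value in
the saturated ferromagnet. Consequently, on going from {\it any} state to the
saturated ferromagnet at the same $x$,
\begin{equation}
\delta(W_1+W_2)\le\delta\Gamma .
\label{witness}
\end{equation}
If the charges are localized on single sites in both states, the total area
cannot increase.

\subsection{Position and width of A$_2$}
\label{position}

For the line shape we neglect the small parameter $\eta$. The spin
configuration then enters through one combination,
\begin{equation}
\Phi=(1-C_1)-\tfrac14(1-C_2)
=\tfrac18\big\langle|{\bf m}_L-2{\bf m}_0+{\bf m}_R|^2\big\rangle .
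\label{Phi}
\end{equation}
The second form shows that $0\le\Phi\le2$. Since the ${\bf m}_i$ are unit
vectors, $\Phi=0$ only for the ferromagnet and $\Phi=2$ only for the G-type
antiferromagnet. Uncorrelated spins give $\Phi=3/4$.

For large $\Delta$, with the lattice and all other energies fixed, the centroid
$E_2$ and variance $v_2$ of A$_2$ are
\begin{align}
E_2&=\Delta+E_{\rm loc}+\frac{t^2}{\Delta}\,\Phi+O(\Delta^{-2}),\label{E2}\\
v_2&=v_{\rm loc}+t^2(2-\Phi)+O(\Delta^{-1}).\label{v2}
\end{align}
Here $E_{\rm loc}=\bar\epsilon+(1-x)[V+(U+U')/2]$ is the same for all states at
a given $x$. The term $v_{\rm loc}\ge0$ has no explicit dependence on the spin
directions. In the absence of Coulomb and core-hole terms it equals
${\rm Var}(\epsilon_i)+\langle Q_i^2\rangle$. Thus the ferromagnet has the
lowest centroid and the largest band contribution to the width. J-T fields add
to the width but, to this order, do not move the centroid.

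We use the standard strong-coupling transformation \cite{Harris67}. Write
$K=K_0+K_++K_-$, where $K_\pm$ changes $N_-$ by $\pm1$, and let
$\Omega=(K_+-K_-)/\Delta$. Then
\[
e^{\Omega}He^{-\Omega}=\Delta N_-+K_0+H_{\rm loc}+[K_+,K_-]/\Delta ,
\]
apart from terms of order $\Delta^{-2}$ and terms of order $\Delta^{-1}$ that
change $N_-$. The latter are removed by a further generator of order
$\Delta^{-2}$. The same $\Omega$ serves for $H_f$, because $Vn_0$ conserves
$N_-$. The transformed initial state has no minority electrons. The part of the
transformed $D^\dagger_\sigma$ that reaches A$_2$ creates the orbital
\[
\phi_\sigma=\Pi^-\chi_\sigma+\Delta^{-1}\Pi^-K\Pi^+\chi_\sigma ,
\]
where $K$ now denotes the one-electron matrix and $\Pi^\pm$ acts as $\Pi_i^\pm$
on site $i$. The first term is on L and R and the second is on their neighbors,
so $\sum_\sigma\|\phi_\sigma\|^2=1+O(\Delta^{-2})$.

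The local terms cannot move the minority electron, so they have no matrix
element between these two parts. Their contribution to the centroid is the
average of $Vn_0$ plus the energy of a minority electron in orbital $\alpha$ on
L or R. That energy is $\epsilon_i+Un_{i\alpha}+U'n_{i\bar\alpha}$ plus a
diagonal J-T element, where $\bar\alpha$ is the orthogonal orbital. By
Eq.~(\ref{frame}) the J-T element averages to zero over $\alpha$, and both
occupations average to $(1-x)/2$. This gives $E_{\rm loc}$.

The remaining terms are one-electron operators. Since $K$ does not connect L
with R, they contribute
\begin{equation}
\frac1\Delta\sum_\sigma\Big[\|\Pi^+K\Pi^-\chi_\sigma\|^2
+2\,{\rm Re}\,\langle\Pi^-K\Pi^-\chi_\sigma|\Pi^-K\Pi^+\chi_\sigma\rangle\Big].
\label{kin}
\end{equation}
We evaluate this site by site.

Apart from site 0, L has one neighbor $j$ on the axis, with squared hopping
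$t^2$, and four transverse neighbors, each with $t^2/4$. The total is $2t^2$,
and the same holds for R. After the powder average all bonds have equal weight.
The spin traces are
\[
{\rm tr}\,\Pi_L^-\Pi_j^\pm=\tfrac12(1\mp{\bf m}_L\cdot{\bf m}_j),\qquad
{\rm tr}\,\Pi_L^-\Pi_j^-\Pi_L^+=0 .
\]
These sites therefore contribute $t^2(1-C_1)$ to the sum in Eq.~(\ref{kin}).

On site 0 the two paths interfere. There $K\Pi^\mp\chi_\sigma$ has the amplitude
$\pm(t/\sqrt2)\,|\alpha\rangle\otimes Y|\sigma\rangle$, with
$Y=(\hat m_L-\hat m_R)/2$ and
${\rm tr}\,Y\Pi_0^\pm Y=(1-{\bf m}_L\cdot{\bf m}_R)/2$. The first term of
Eq.~(\ref{kin}) gives $t^2(1-C_2)/4$ and the second gives $-t^2(1-C_2)/2$.
The total is $t^2\Phi/\Delta$, which establishes Eq.~(\ref{E2}).

For the variance, let $F^\dagger_\sigma$ create $\Pi^-\chi_\sigma$. At leading
order,
\[
(H_f-E_\Psi-\Delta)F^\dagger_\sigma\Psi=[K_0,F^\dagger_\sigma]\Psi
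+\big([H_{\rm loc},F^\dagger_\sigma]+Vn_0F^\dagger_\sigma\big)\Psi .
\]
The two vectors on the right are orthogonal, because the minority electron is on
different sites. By the traces above, the first has squared norm
$t^2(1+C_1)+t^2(1-C_2)/4=t^2(2-\Phi)$ after summing over $\sigma$ and averaging.
The same norm for the second vector, less $E_{\rm loc}^2$, defines
$v_{\rm loc}$. The spin directions drop out of it because
$\sum_\sigma|\langle i{-}|\sigma\rangle|^2=1$. This establishes
Eq.~(\ref{v2}).

\subsection{Arbitrary Hund splitting}
\label{finite}

In the manganites $\Delta$ is comparable to the bandwidth $6t$, so results that
do not expand in $t/\Delta$ are needed. We again take $\eta=0$, drop the
Coulomb interaction between the $e_g$ electrons, and measure energies from the
midpoint of the two Hund levels. The one-electron Hamiltonian is
\[
h=h_0-\tfrac12\Delta\,\hat m,\qquad h_0=K+u ,
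\]
where the on-site operator $u$ contains the site energies, the J-T fields and
$V$. In the final-state picture, which is exact for $V=0$, the spectrum is the
unoccupied part of the spectral density of $\chi_\sigma$. The moments of the
full density are
$M_k=\frac12\sum_\sigma\langle\langle\chi_\sigma|h^k|\chi_\sigma\rangle\rangle$.

For every $t/\Delta$ and every $u$, the moments $M_0,\dots,M_4$ are independent
of $V$, the moments $M_0,\dots,M_3$ are independent of the spin configuration,
and
\begin{equation}
M_4=M_4^{\rm FM}-\Delta^2t^2\,\Phi ,
\label{M4}
\end{equation}
where $M_4^{\rm FM}$ is the value for parallel spins and the same $u$.

Both $\chi_\sigma$ and $h\chi_\sigma$ vanish on site 0, the latter by
interference. Hence $h^2\chi_\sigma$ does not depend on $V$, and neither do the
moments up to $M_4$. Terms linear in $\hat m$ vanish in the spin trace. For
$k\le3$ the only other term in which $\hat m^2=1$ cannot be used directly is
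$\langle\chi_\sigma|\hat mh_0\hat m|\chi_\sigma\rangle
=\langle\chi_\sigma|u|\chi_\sigma\rangle$, which is also spin independent.
For $k=4$ we use
$h^2=h_0^2+\Delta^2/4-(\Delta/2)(\{\hat m,K\}+2\hat mu)$. The vectors
$\{\hat m,K\}\chi_\sigma$ and $\hat mu\chi_\sigma$ lie on different sublattices,
so before averaging
\[
M_4=\tfrac12\sum_\sigma\Big[\|(h_0^2+\tfrac14\Delta^2)\chi_\sigma\|^2
+\Delta^2\|u\chi_\sigma\|^2
+\tfrac14\Delta^2\|\{\hat m,K\}\chi_\sigma\|^2\Big].
\]
Only the last term involves the spins. The vector $\{\hat m,K\}\chi_\sigma$
carries the factor $\hat m_L+\hat m_j$ on an outer neighbor $j$ of L, a similar
factor for R, and $\hat m_L-\hat m_R$ on site 0. Its mean squared norm is thus
$4t^2(1+C_1)+t^2(1-C_2)=4t^2(2-\Phi)$, which proves Eq.~(\ref{M4}).

For $u=0$ these statements apply to A$_2$ alone. Changing the sign of the
orbitals on one sublattice and then reversing time sends $h$ to $-h$, and it
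preserves the span of the $\chi_\sigma$. The spectral density is therefore even
in $E$. We identify A$_2$ with its upper half, which is empty and has the same
even moments as the whole. These are
\begin{equation}
M_2=E_2^2+v_2=\frac{\Delta^2}{4}+2t^2,\qquad
M_4=\frac{\Delta^4}{16}+3\Delta^2t^2+8t^4-\Delta^2t^2\Phi .
\label{clean}
\end{equation}
Here we used $\|K\chi_\sigma\|^2=2t^2$ and $\|K^2\chi_\sigma\|^2=8t^4$. To check
the latter, take $\alpha=z$ and note that an odd state vanishes on the plane of
the absorber. Two hops from L then reach L itself, the site two steps outward,
the four transverse sites two steps away, the four in-plane diagonals, and the
four outward diagonals. Their weights, in units of $t^4$, are
$4+1+1+\frac14+\frac74=8$.

The first relation in Eq.~(\ref{clean}) holds for every spin configuration. Any
magnetic change that lowers the centroid of A$_2$ must therefore broaden it, by
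exactly $\delta v_2=-\delta(E_2^2)$.

An argument of Kennedy and Lieb \cite{Kennedy86} also shows that the G-type
state has the highest centroid at every $t/\Delta$. The sublattice sign change
reverses the term $\{\hat m,K\}$ in $h^2$ without changing
$E_2=\langle|h|\rangle$. Operator concavity of the square root then gives
$E_2\le\langle(K^2+\Delta^2/4)^{1/2}\rangle$. Equality holds for G-type order,
where $\{\hat m,K\}=0$.

\subsection{Coherence in the ferromagnetic metal}
\label{coherence}

In the saturated ferromagnet $\Gamma=(1+\eta)^2\rho$, with
$\rho={\rm Re}\langle d^\dagger_{R\alpha+}d_{L\alpha+}\rangle$. The sign of
$\rho$ is not obvious, since the density matrix of a metal oscillates with
distance. For the ground state of the undistorted, noninteracting majority band
on the infinite lattice we prove
\begin{equation}
\rho\ge\frac x8\quad(0\le x\le0.26),\qquad
\rho\ge0.02\quad(0.16\le x\le0.30),\qquad
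\rho>0\quad(0<x\le\tfrac13).
\label{rho}
\end{equation}

\subsubsection{Reduction to an integral over the removed states}

The Bloch Hamiltonian is $-2t\sum_\alpha c_\alpha|\alpha\rangle\langle\alpha|$,
with $c_\alpha=\cos k_\alpha$. Write an eigenvalue as $E=-3ts$ and put
$w_\alpha=c_\alpha-s$ and $\psi_\alpha=\langle\alpha|\psi\rangle$. By
Eq.~(\ref{frame}) the eigenvalue equation is
$\sum_\alpha w_\alpha\psi_\alpha|\alpha\rangle=0$. Hence $w_\alpha\psi_\alpha$
is independent of $\alpha$. Since $\sum_\alpha\psi_\alpha=0$, it follows that
$\sum_\alpha w_\alpha^{-1}=0$ for almost all ${\bf k}$. Using
$\sum_\alpha|\psi_\alpha|^2=3/2$, an occupied state contributes to $\rho$ the
amount
\begin{equation}
\tfrac13\sum_\alpha|\psi_\alpha|^2\cos2k_\alpha=-\frac r2,\qquad
r=1-2s^2-\frac{6}{\sum_\alpha w_\alpha^{-2}} .
\end{equation}
The left side shows that $|r|\le1$, so $|d\rho/dx|\le1/2$.

The shift ${\bf k}\to{\bf k}+(\pi,\pi,\pi)$ exchanges full and empty states at
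$x=0$ and preserves $\cos2k_\alpha$. Thus $\rho=0$ at $x=0$. Doping removes the
states with $0<s<s_F$. Their number per site is $x$, and $\rho$ is the integral
of $r/2$ over them.

For each state two of the $w_\alpha$ have one sign and the third has the other.
Call the third $w_z$, at the cost of a factor 3, and define
\[
a=|w_x|,\qquad b=|w_y|,\qquad \ell=\frac{ab}{a+b},\qquad
q=\frac{a^2+b^2}{(a+b)^2}.
\]
There are two sheets. On the sheet ``$<$'' we have $c_x,c_y<s$ and
$c_z=s+\ell$. On the sheet ``$>$'' we have $c_x,c_y>s$ and $c_z=s-\ell$. On
both, $\sum_\alpha w_\alpha^{-2}=(1+q)/\ell^2$, and $dc_z/ds=1+q$ at fixed $c_x$
and $c_y$. For $s\le1/3$ the condition $|c_z|\le1$ is automatic.

Let $[\,\cdot\,]_<$ and $[\,\cdot\,]_>$ denote integrals over the two regions
with the measure $dk_xdk_y/(2\pi)^2$. Put $\gamma=(1-c_z^2)^{-1/2}$ and
$\lambda=\frac34-2s^2$. For $s_F\le1/3$,
\begin{align}
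\rho-\frac x8&=\frac3{2\pi}\int_0^{s_F}\!ds\sum_{<,>}
\big[\big((1+q)\lambda-6\ell^2\big)\gamma\big]\nonumber\\
&\ge\frac9{4\pi}\int_0^{s_F}\!ds\sum_{<,>}
\big[\lambda-ab-(ab-\lambda)_+(\gamma-1)\big],
\label{lower}
\end{align}
where $(\cdot)_+$ is the positive part. The inequality uses $q\ge1/2$,
$4\ell^2\le ab$ and $\gamma\ge1$.

\subsubsection{Bounds on the integral}

Let $\theta=\arcsin s$, and let $\mu_n^<$ and $\mu_n^>$ be the integrals of
$|\cos k-s|^n\,dk/2\pi$ over $\cos k<s$ and $\cos k>s$. With the upper sign for
``$<$'',
\[
\mu_0=\frac12\pm\frac\theta\pi,\qquad
\mu_1=\frac{\sqrt{1-s^2}}\pi\pm s\mu_0,\qquad
\mu_2^<=\Big(s^2+\frac12\Big)\mu_0^<+\frac{3s\sqrt{1-s^2}}{2\pi}.
\]
The first part of the integrand in Eq.~(\ref{lower}) factorizes:
\begin{equation}
\sum_{<,>}[\lambda-ab]
=\lambda\Big(\frac12+\frac{2\theta^2}{\pi^2}\Big)-\frac{s^2}2
-\frac2{\pi^2}\big(s\theta+\sqrt{1-s^2}\big)^2
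\ge0.1723-1.604\,s^2 .
\label{base}
\end{equation}
We used $\theta\ge s$, $\lambda\ge19/36$ and
$(s\theta+\sqrt{1-s^2})^2\le1+1.04s^2$. The last bound holds at $s=1/3$, and
hence for smaller $s$, because the left side is a series in $s^2$ with positive
coefficients.

On the sheet ``$>$'' put $y=ab/(1-s)^2\le1$. Since $\lambda\ge(1-s)^2/2$ and
$(1-s)^2-\lambda\le1/4$, we have
$(ab-\lambda)_+\le(2y-1)_+/4\le y^2/4$. Also $|c_z|\le1/2$, and $y\le c_xc_y$
gives $[y^2]_>\le1/16$. The last term of Eq.~(\ref{lower}) is therefore at most
$(2/\sqrt3-1)/64<0.0025$ on this sheet.

On the sheet ``$<$'' put $y=ab/(1+s)^2\le1$. Let $c_m=(1+3s)/2$ be the largest
value of $c_z$, and $\gamma_m$ the corresponding $\gamma$. Since
$\lambda\ge(1+s)^2/4$,
\[
(ab-\lambda)_+\le\big(\tfrac14+2s+3s^2\big)\frac{(4y-1)_+}{3}.
\]
The function $(\gamma-1)/c_z^2$ is increasing, and $c_z/c_m\le(1+2\sqrt y)/3$.
Therefore
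\[
\gamma-1\le(\gamma_m-1)\Big(\frac{1+2\sqrt y}3\Big)^2
\le(\gamma_m-1)\frac{1+2y}3 .
\]
Now $(4y-1)(1+2y)/9=y^2-(1-y)^2/9\le y^2$. Moreover
$[y^2]_<=(\mu_2^<)^2/(1+s)^4$ increases with $s$ and is below 0.087 at $s=1/3$.
Combining these bounds,
\[
\rho-\frac x8\ge\frac9{4\pi}\int_0^{s_F}f(s)\,ds,\qquad
f=0.1698-1.604s^2-0.087\big(\tfrac14+2s+3s^2\big)(\gamma_m-1).
\]
Substituting $c_m$ for $s$ gives
\[
\int_0^{1/3}\big(\tfrac14+2s+3s^2\big)(\gamma_m-1)\,ds
=\frac{7\pi}{54}+\frac{\sqrt3}9-\frac{25}{108}=0.3682\ldots ,
\]
so $\int_0^{1/3}f\,ds>0.00475$. As $f$ is decreasing, its integral is concave in
$s_F$ and is nonnegative on $[0,1/3]$. If $x_1$ is the doping at $s_F=1/3$, we
have shown that
\begin{equation}
\rho\ge x/8\quad(x\le x_1),\qquad \rho(x_1)\ge x_1/8+0.0034 .
\label{x1}
\end{equation}

\subsubsection{Range of doping}

It remains to bound $x_1$. The number of occupied bands at ${\bf k}$ is the
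number of positive eigenvalues of
$\sum_\alpha w_\alpha|\alpha\rangle\langle\alpha|$ at $s=s_F$. The determinant
of this matrix is $\frac34(w_xw_y+w_yw_z+w_zw_x)$. Three positive $w_\alpha$
give two occupied bands. Two positive $w_\alpha$ give one, and a second if the
negative one is smaller in magnitude than $\ell$. One positive $w_\alpha$ gives
one occupied band if it exceeds $\ell$. Thus at $s=1/3$
\[
1-x_1=2(\mu_0^>)^3+3(\mu_0^>)^2\mu_0^<
+\frac3\pi\big[\theta-\arcsin(s-\ell)\big]_>
+\frac3\pi\big[\arccos(s+\ell)\big]_< ,
\]
with $\mu_0^<=0.60817$, $\mu_1^<=0.50283$, $\mu_2^<=0.52171$,
$\mu_0^>=0.39183$ and $\mu_1^>=0.16950$.

The first two terms total less than 0.4005. In the third,
$0\le s-\ell\le s$ and $\ell\le(a+b)/4$, so it is at most
$3\mu_0^>\mu_1^>/(2\pi\sqrt{1-s^2})<0.0337$. For the fourth, the Cauchy-Schwarz
inequality $[ab]_<^2\le[\ell]_<\,[ab(a+b)]_<$ shows that the mean of $\ell$ on
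the sheet is at least $(\mu_1^<)^3/[2(\mu_0^<)^2\mu_2^<]>0.3294$. Since $\arccos$
is concave and decreasing on $[0,1]$, this term is at most
$(3/\pi)(\mu_0^<)^2\arccos(\frac13+0.3294)<0.2990$. Hence $x_1>0.2668$.

For $x>x_1$, Eq.~(\ref{x1}) and $|d\rho/dx|\le1/2$ now give
$\rho\ge0.03675-(x-0.2668)/2$. This exceeds 0.02 at $x=0.30$ and is positive at
$x=1/3$, which completes the proof of Eq.~(\ref{rho}).

The typical size of $\rho$ follows from one more identity. The function
$d\rho/dE_F$ is the L-R element of the spectral density. It is even, and its
second moment is $\langle R\alpha|K^2|L\alpha\rangle=t^2$. Integration by parts
gives $\int_{-3t}^0\rho\,|E_F|\,dE_F=t^2/4$. The mean of $\rho$ over all hole
dopings, with weight $|E_F|$, is therefore exactly $1/18$.

\section{Discussion}
\label{discussion}

\subsection{Amplitudes and the Mn valence}

Consider cooling from a PM state with localized charges and uncorrelated spins
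to the saturated FM state. Eqs.~(\ref{W1}) and (\ref{W2}) give
\begin{equation}
\delta W_1=\eta(1+x)+(1+\eta)^2\rho,\qquad \delta W_2=-2\eta .
\end{equation}
With Eq.~(\ref{rho}), A$_1$ gains and A$_2$ loses for all the CMR compositions
of Ref.~\cite{Bridges01}. This is the sign that the comparison of distorted and
undistorted compounds failed to give.

The relative size of the two changes bears on the valence question. A static
mixture of Mn$^{+3}$ and Mn$^{+4}$ has $\rho=0$. It would give
$|\delta W_2|/\delta W_1=2/(1+x)$, or about 1.5, for any $\eta>0$.
Eq.~(\ref{witness}) shows that such a mixture cannot gain total area, whatever
the correlations above T$_c$. The reported ratio is 0.5--0.7, which points to
$e_g$ electrons that are coherent over at least two lattice spacings below
T$_c$. The reported ratio refers to peaks in difference spectra, however, so
integrated areas are needed to make this test decisive.

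As an illustration, assume $J_p=1$ eV and $E_p=15$ eV, so that $\eta=1/30$. At
$x=0.3$ the reported ratio then corresponds to $\rho=0.05$--0.08. This satisfies
Eq.~(\ref{rho}) and is close to the band average of $1/18$.

\subsection{Application to the substituted manganites}

In mean-field theory $C_1=C_2=M^2$, where $M$ is the reduced magnetization. Then
$\Phi=\frac34(1-M^2)$, and A$_2$ loses area, moves down and broadens in
proportion to $M^2$. For the distortions alone Eqs.~(\ref{E2}) and (\ref{v2})
give a different result. Their removal below T$_c$ leaves the centroid fixed and,
for independent electrons, sharpens the peak.

The measured splitting is a distance between maxima, which moments alone do not
determine. For an estimate we represent the spectral density by two equal
Gaussians with centers a distance $S$ apart. Their fourth cumulant is $-S^4/8$,
so Eq.~(\ref{clean}) gives
\begin{equation}
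S^4=\Delta^4+32t^4+8\Delta^2t^2\Phi .
\end{equation}
Each Gaussian has variance $M_2-S^2/4$. We add 0.30 eV$^2$ (a full width of
1.3 eV) for lifetime and resolution, and call the total $v$. The maxima then lie
at $\pm E$, where $E=(S/2)\tanh(ES/2v)$. Band fits for cubic LaMnO$_3$ give
$t\approx0.6$ eV \cite{Ederer07}, and octahedral tilts reduce this value. For
$\Delta=2$ eV the results, in eV, are
\begin{center}
\begin{tabular}{cccc}
\hline\hline
$t$ & \quad$S$, PM $\to$ FM\quad & \quad maxima, PM $\to$ FM\quad & decrease\\
\hline
0.4 & $2.13\to2.03$ & $2.09\to1.86$ & 0.23\\
0.5 & $2.21\to2.06$ & $2.14\to1.71$ & 0.43\\
0.6 & $2.32\to2.12$ & $2.21\to1.50$ & 0.71\\
\hline\hline
\end{tabular}
\end{center}
The maxima move much further than the centers, because the broadened peaks
overlap. A decrease of 0.4 eV is thus obtained with ordinary parameters and
fixed covalency. This is only an estimate. It ignores the filled part of the
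majority band, the J-T width, and short-range order above T$_c$. It also divides
the shift equally between the peaks, whereas the data put most of it in A$_2$.

The other samples provide further checks.

\begin{itemize}
\item {\it LaMnO$_3$.} A-type order has $\Phi=2/3$, close to the PM value of
$3/4$, so the centroid shift is only $1/9$ of that in a CMR sample. For localized
$3x^2-r^2/3y^2-r^2$ orbital order, the hole fractions along the three axes are
$0$, $\frac34$ and $\frac34$, and the spin products are $+1$, $+1$ and $-1$.
Hence $C_h=0$ and the area of A$_1$ does not change. The change in $W_2$ is $1/3$
of the CMR value. These small effects are consistent with the nearly flat
difference spectra.

\item {\it The CO sample.} Growing AF correlations reverse the signs of the
exchange terms in Eqs.~(\ref{W1}) and (\ref{W2}), and a loss of coherence lowers
$\Gamma$. Both act in the direction of the observed inversion.

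\item {\it CaMnO$_3$.} G-type order raises A$_2$. This gives a positive
difference peak just above A$_2$, where one was observed and taken as evidence
for an additional state \cite{Bridges01}. However, the model predicts a change
comparable to that in the CMR samples, and the observed change is small.
Short-range order at 300 K and quantum spin fluctuations should reduce it, but
we have not shown that they reduce it enough.
\end{itemize}

\subsection{Other models}

The results show that a change in covalency is not required; they do not show
that it is absent. A dependence of the 4p-3d hybridization on the Mn-O bond
length would let polarons change the areas directly, and Eq.~(\ref{witness})
assumes that this effect is small. A relative amplitude $\kappa$ on the second Mn
along the axis would add to $E_2$ a spin-dependent term of order $\kappa t$. We
have also omitted the $t_{2g}$ final states and the quadrupole transitions, and
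we have not treated the main edge.

Within the model, Secs.~\ref{areas} and \ref{position} include the Coulomb
interaction but require large $\Delta$. Sec.~\ref{finite} holds for all $\Delta$
but not for interacting electrons. The bounds of Sec.~\ref{coherence} are for the
noninteracting band.

A direct test would compare the area and centroid of A$_2$ with values of $C_1$
and $C_2$ from neutron scattering, as functions of temperature and field.
Eqs.~(\ref{W2}) and (\ref{E2}) predict straight lines against $C_1$ and $\Phi$,
regardless of the size of the J-T distortions.

\section{Conclusions}

We have determined what the nonlocal Mn $K$ pre-edge measures in the double
exchange model. For large Hund splitting, the area of A$_2$ measures the
nearest-neighbor spin correlation. Its centroid and the band part of its width
are controlled by the single function $\Phi$, which also fixes the spin
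dependence of the fourth moment for independent electrons at any Hund splitting.
The area of A$_1$ contains in addition the electron coherence across the
absorber, which is positive in the $e_g$ metal for $0<x\le1/3$.

Together these results give the signs of all four changes found at T$_c$,
including the amplitude changes left unexplained in Ref.~\cite{Bridges01},
without altering the covalency. They also turn the total pre-edge area into a
test for a static mixture of Mn$^{+3}$ and Mn$^{+4}$. The size of the peak shift
has been estimated but not derived, and the weak response of CaMnO$_3$ remains
to be understood.

\end{document}
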